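\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Modbar}{\overline{\mathcal{M}}}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\Lab}{\mathsf{L}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the independence of the Faber--Zagier relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
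We prove that the Faber--Zagier relations on the moduli space $\Mod_g$ of
smooth curves, and Pixton's extension of them to $\Mod_{g,n}$, are linearly
independent in every degree $d$ with $2d\leq g-1$. The bound cannot be
replaced by $2d\leq g$. In this range the quotient of the polynomial ring in
the kappa classes by the Faber--Zagier relations therefore has rank
$$\mathsf{p}(d)-\mathsf{a}(3d-g-1),$$
the number guessed by Faber and Zagier. Here $\mathsf{p}$ is the partition
function and $\mathsf{a}(m)$ counts the partitions of $m$ with no part in
$\{5,8,11,\dots\}$. The proof combines a hard Lefschetz theorem for a single
$\psi$ class with a residue computation on the splitting curve of a cubic
polynomial.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\Mod_{g,n}\subset\Modbar_{g,n}$ be the moduli spaces of smooth and of
stable complex curves of genus $g$ with $n$ marked points. We write $\psi_i$
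for the first Chern class of the $i$-th cotangent line, and set
$$\kappa_j=\pi_*\big(\psi_{n+1}^{j+1}\big),\qquad \kappa_0=2g-2+n,$$
where $\pi:\Modbar_{g,n+1}\to\Modbar_{g,n}$ forgets the last point
\cite{Mum,AC}. The tautological ring $R^*(\Mod_{g,n})$ is the image of the
graded polynomial ring
$$\Sn=\Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]$$
in the rational Chow ring of $\Mod_{g,n}$.

The known relations in this ring are built from the series
$$A(t)=\sum_{m\geq0}\frac{(6m)!}{(3m)!(2m)!}\,t^m,\qquad
B(t)=\sum_{m\geq0}\frac{1+6m}{1-6m}\,\frac{(6m)!}{(3m)!(2m)!}\,t^m.$$
Let $\Lab=\{0,1,3,4,6,7,\dots\}$ consist of the non-negative integers which
are not congruent to $2$ modulo $3$, and put $C_{3k}=t^kA$ and
$C_{3k+1}=t^kB$. For a power series we write
$\{\sum_j b_jt^j\}=\sum_j b_j\kappa_j$. Take a variable $p_j$ for each
positive $j\in\Lab$. For a partition $\sigma$ with parts in $\Lab$ and a
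vector $\ba=(a_1,\dots,a_n)\in\Lab^n$, let $\FZ_g^d(\sigma,\ba)\in\Sn$ be the
degree $d$ part of the coefficient of $p^\sigma=\prod_jp_{\sigma_j}$ in
\begin{equation}\label{eq:FZ}
\exp\Big(-\Big\{\log\Big(C_0+\sum_{j>0}p_jC_j\Big)\Big\}\Big)
\prod_{i=1}^nC_{a_i}(\psi_i).
\end{equation}
Denote by $|\sigma|$ and $|\ba|$ the sums of the entries. We call
$(\sigma,\ba)$ \emph{admissible} in genus $g$ and degree $d$ if
$$(3d-g-1)-|\sigma|-|\ba|\ \ \text{is a non-negative even integer.}$$
For an admissible pair, $\FZ_g^d(\sigma,\ba)$ vanishes in $R^d(\Mod_{g,n})$.
When $n=0$ these relations were conjectured by Faber and Zagier and proved by
Pandharipande and Pixton~\cite{PP}. The extension to marked points is due to
Pixton~\cite{Pix1}, and was proved in cohomology by Pandharipande, Pixton and
Zvonkine~\cite{PPZ} and in the Chow ring by Janda~\cite{Jan}. We refer to all
of them as the \emph{Faber--Zagier relations}. They span an ideal of $\Sn$,
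and we denote the quotient by $R^*_{\FZ}(\Mod_{g,n})$.

Faber~\cite{F1} observed in low genus that, for $2d\leq g-2$, the number of
independent relations in $R^d(\Mod_g)$ depends only on $3d-g$. He and Zagier
guessed the formula
\begin{equation}\label{eq:guess}
\dim R^d(\Mod_g)=\mathsf{p}(d)-\mathsf{a}(3d-g-1)\qquad\text{for }2d\leq g-2,
\end{equation}
see \cite{F2,Pix2}. Here $\mathsf{p}(d)$ is the number of partitions of $d$,
while $\mathsf{a}(m)$ is the number of partitions of $m$ with no part in
$\{5,8,11,\dots\}$, and is zero for $m<0$. Liu and Xu~\cite{LX2} extended the
numerical evidence by computing the ranks of Faber's intersection matrices for
$g\leq36$.

The number $\mathsf{a}(3d-g-1)$ is exactly the number of admissible partitions
$\sigma$. Two separate statements are thus expected to lie behind
\eqref{eq:guess}. The first is that the Faber--Zagier relations are complete,
as conjectured in \cite{PP}; see \cite{Pix3} for the cases $g\leq 23$ and
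$g=25$. The second is that they are linearly independent below the middle
degree. Besides the computations in low genus, the closest result in the
literature on the second statement is that of Ionel~\cite{Ion}, who found an
independent family of relations whose size in each degree is at most linear
in $g$. In this paper we prove the second statement in every genus and for any
number of marked points.

\begin{theorem}\label{thm:main-1}
Let $n\geq0$ and $2d\leq g-1$. The polynomials $\FZ_g^d(\sigma,\ba)$, for
admissible $(\sigma,\ba)$, are linearly independent in $\Sn$.
\end{theorem}

The statement is false for $2d=g$. For $g=10$ and $d=5$ there are $5$
relations among $7$ monomials, while $R^5(\Mod_{10})$ has rank $3$ \cite{F1}.
For $g=24$ and $d=12$ the $41$ relations span a space of dimension $40$. The
latter dependence accounts for the well-known missing relation in genus $24$
\cite{Pix3}.

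Theorem~\ref{thm:main-1} determines the lower half of the Hilbert function of
$R^*_{\FZ}(\Mod_{g,n})$.

\begin{theorem}\label{thm:main-2}
For $2d\leq g-1$ the rank of $R^d_{\FZ}(\Mod_g)$ is equal to
$\mathsf{p}(d)-\mathsf{a}(3d-g-1)$. More generally, the rank of
$R^d_{\FZ}(\Mod_{g,n})$ is equal to
$$[q^d]\,\frac{1}{(1-q)^n}\prod_{j>0}\frac1{1-q^j}\ -\
[q^{3d-g-1}]\,\frac{1}{1-q^2}\Big(\frac{1+q}{1-q^3}\Big)^n
\prod_{0<j\in\Lab}\frac1{1-q^j}.$$
\end{theorem}

In particular the inequality $\leq$ in \eqref{eq:guess} holds in every genus,
and \eqref{eq:guess} is equivalent to the completeness of the Faber--Zagier
relations in degree $d$. We do not prove completeness here.
Theorem~\ref{thm:main-1} also describes the ideal of Faber--Zagier relations
as a module.

\begin{theorem}\label{thm:main-3}
In degrees $d\leq (g-1)/2$ the ideal of Faber--Zagier relations agrees with
the free $\Sn$-module on the admissible relations in which all parts of
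$\sigma$ are congruent to $1$ modulo $3$ and all $a_i$ belong to $\{0,1\}$.
\end{theorem}

The proof starts from the fact that a linear dependence among the relations
produces, on each separating boundary divisor of $\Modbar_{g,n}$, a class of
degree $d-1$ whose product with the normal bundle vanishes on the interior of
the divisor. We multiply by $\lambda_h\lambda_{h-1}$ on both components, as in
Pixton's work on genus $25$ \cite{Pix3}. A Lefschetz theorem then shows that
the class itself gives zero when $2d\leq g-1$. We compute enough of its
intersection numbers to see that the dependence is trivial.

Section~\ref{sec:cubic} rewrites the relations in terms of the two critical
points of a cubic polynomial. Section~\ref{sec:hodge} contains the Lefschetz
theorem, and expresses the Hodge integrals that we need as residues. In
Section~\ref{sec:boundary} we show that a dependence annihilates certain
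residues which involve all three roots of the cubic. In
Section~\ref{sec:independence} these residues are turned into the entries of a
triangular matrix, and the three theorems follow. Cohomology is taken with
rational coefficients.

\section{The Faber--Zagier relations and the cubic}\label{sec:cubic}
The series $A$ and $B$ are asymptotic expansions of Airy integrals, see
\cite{BJP}. We need an algebraic form of this fact. Set
$$x=x(w)=\frac{w^3}{3}-\eps^2w,\qquad \K=\Q[\eps,\eps^{-1}][[p_1,p_3,p_4,\dots]].$$
Differentials are taken with $\eps$ and the $p_j$ fixed, and $D=d/dx$. An
expression with coefficients in $\K$ is called \emph{regular} if it contains
no negative power of $\eps$.

The letter $\eta$ will denote one of the two critical points $\pm\eps$ of $x$.
At $w=\eta$ we use the local coordinate
$$s=v\Big(1+\frac{v}{3\eta}\Big)^{1/2},\qquad v=w-\eta,$$
for which $x-x(\eta)=\eta s^2$. Define $(2k-1)!!$ for all $k\in\Z$ by
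$(-1)!!=1$ and $(2k+1)!!=(2k+1)(2k-1)!!$, so that
$(-2k-1)!!=(-1)^k/(2k-1)!!$. For a formal meromorphic form at $\eta$ put
$$\Lap_\eta\Big(\sum_m b_ms^m\,ds\Big)
=\sum_{k\in\Z}(2k-1)!!\;b_{2k}\Big(\frac z{2\eta}\Big)^k.$$
Checking on powers of $s$ gives, for every Laurent series $F$,
\begin{equation}\label{eq:parts}
\Lap_\eta(F\,dx)=z\,\Lap_\eta(dF).
\end{equation}
For $a\in\Lab$ define polynomial forms $\varphi_a$ by
$$\varphi_0=dw,\qquad\varphi_1=w\,dw,\qquad
\varphi_{a+3}=\Big(\int_0^w\varphi_a\Big)\,dx.$$
The polynomial $\varphi_a/dw$ lies in $\Q[\eps^2,w]$, is homogeneous of degree
$a$ in $(\eps,w)$, and has degree exactly $a$ in $w$. Set
$C_a^\eta(z)=\Lap_\eta(\varphi_a)$.

\begin{lem}\label{lem:airy}
We have $C_a^\eta(z)=576^{\lfloor a/3\rfloor}\,\eta^a\,C_a\big(z/576\eta^3\big)$.
\end{lem}
\begin{proof}
By \eqref{eq:parts} it suffices to treat $a=0,1$. The coefficient of
$s^{2k}ds$ in $f\,dw$ is the coefficient of $v^{2k}$ in
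$f\cdot(1+v/3\eta)^{-k-1/2}$. For $f=1$ this is
$$\frac{(6k-1)!!}{(36\eta^2)^k\,(2k-1)!!\,(2k)!},$$
which gives the claim since $(6k-1)!!=(6k)!/(8^k(3k)!)$. For $f=w=\eta+v$ this
coefficient gets multiplied by
$\eta\big(1-\frac{12k}{6k-1}\big)=\eta\,\frac{1+6k}{1-6k}$.
\end{proof}

We now put
$$dy=\varphi_0+\sum_{j>0}p_j\varphi_j,\qquad T_\eta(z)=\Lap_\eta(dy),\qquad
K_\eta=\exp\big(-\{\log T_\eta\}\big),$$
and
$$\Omega_g(\ba)=\sum_{\eta=\pm\eps}\eta^{g-1}K_\eta\prod_{i=1}^nC^\eta_{a_i}(\psi_i).$$
Let $\Omega_g^d(\ba)$ be the degree $d$ part, and let $N=3d-g-1$. By
Lemma~\ref{lem:airy} the coefficient of $p^\sigma$ in $\Omega_g^d(\ba)$ is, up
to a power of $576$,
\begin{equation}\label{eq:polar}
\Big(\sum_{\eta=\pm\eps}\eta^{|\sigma|+|\ba|-N-2}\Big)\,\FZ_g^d(\sigma,\ba).
\end{equation}
Thus the coefficients of the negative powers of $\eps$ in $\Omega_g$ are
non-zero multiples of the admissible relations. We use their validity in the
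following form.

\begin{thm}[\cite{PPZ}, see also \cite{Pix1}]\label{thm:PPZ}
Let $2g-2+n>0$. If $(\sigma,\ba)$ is admissible, the class of
$\FZ_g^d(\sigma,\ba)$ in $H^{2d}(\Modbar_{g,n})$ is a sum of classes pushed
forward under the gluing maps of the boundary divisors.
\end{thm}

\begin{defn}\label{def:syzygy}
Fix $g,n,d$, and let $c=(c_{\sigma,\ba})$ be a family of rational numbers
indexed by the admissible pairs. For a family $F=(F(\ba))_{\ba\in\Lab^n}$ of
expressions with coefficients in $\K$ set
$$c[F]=\sum_{\sigma,\ba}c_{\sigma,\ba}\,
\big[p^\sigma\eps^{|\sigma|+|\ba|-N-2}\big]F(\ba).$$
We call $c$ a \emph{syzygy} if $c[\Omega_g^d]=0$ in $\Sn$.
\end{defn}

By \eqref{eq:polar}, Theorem~\ref{thm:main-1} says that every syzygy is zero
when $2d\leq g-1$. Note that $c[F]=0$ whenever $F$ is regular.

Write $T_\eta=\sum_kT_{\eta,k}z^k$ and $C_a^\eta=\sum_kC^\eta_{a,k}z^k$, and
give $T_{\eta,k}/T_{\eta,0}$ and $C^\eta_{a,k}$ the weight $k$.

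\begin{lem}\label{lem:local}
Let $\Phi$ be a polynomial of weight $d$ with rational coefficients in the
quantities $T_{\eta,k}/T_{\eta,0}$ and $C^\eta_{a_i,k}$, which for each $i$ is
linear in the $C^\eta_{a_i,k}$. Then every syzygy $c$ satisfies
$$c\Big[\sum_\eta\eta^{g-1}\,T_{\eta,0}^{\,2-2g-n}\,\Phi\Big]=0.$$
\end{lem}
\begin{proof}
Write $-\log(T_\eta/T_{\eta,0})=\sum_kb_kz^k$, so that
$K_\eta=T_{\eta,0}^{\,2-2g-n}\exp(\sum_kb_k\kappa_k)$. The coefficients of the
monomials of $\Sn$ in $c[\Omega_g^d]=0$ give the claim when $\Phi$ is a
monomial in the $b_k$ times $\prod_iC^\eta_{a_i,k_i}$. These products span the
space of all $\Phi$.
\end{proof}

\section{Preliminaries on Hodge classes}\label{sec:hodge}
In this section $h\geq1$, $S$ is a finite set, and
$\Modbar=\Modbar_{h,S\cup\{\bullet\}}$. Let $\E$ be the Hodge bundle, put
$\lambda_i=c_i(\E)$, and set
$$\psi=\psi_\bullet,\qquad\Lambda=\lambda_h\lambda_{h-1}\prod_{i\in S}\psi_i.$$
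The degree of $\Lambda$ is $\dim\Modbar-(h-1)$.

The class $\Lambda$ pulls back to zero under the gluing map of every boundary
divisor. Indeed, Mumford's relation $c(\E)c(\E^\vee)=1$ implies that
$\lambda_h\lambda_{h-1}$ vanishes on all the boundary divisors except those
with a rational tail \cite{Mum,F1}. A rational tail with $k$ marked points
moves in a space of dimension $k-2$, and carries at least $k-1$ of the classes
$\psi_i$ with $i\in S$. Theorem~\ref{thm:PPZ} and the projection formula
therefore give
\begin{equation}\label{eq:regular}
\Lambda\cdot\Omega_h(\ba)\in H^*(\Modbar)\otimes\K\ \ \text{is regular for every }
\ba\in\Lab^{S\cup\{\bullet\}}.
\end{equation}

\subsection{A Lefschetz theorem for the $\psi$ class}
We use the following consequence of the descent lemma of Cattani, Kaplan and
Schmid \cite{CKS}; see \cite{Cat} for its formulation for cohomology rings.

\begin{thm}\label{thm:descent}
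Let $V$ be a smooth complex projective variety of dimension $m+r$, let $\mu$
be a product of $r$ nef divisor classes, and let $\alpha$ be an ample class.
Then for every $k\geq0$ multiplication by $\alpha^k$ is an isomorphism from
$\mu\cdot H^{m-k}(V)$ to $\mu\cdot H^{m+k}(V)$.
\end{thm}

The class $\psi$ is in general not ample on $\Modbar$, but it may be replaced
by an ample class in the presence of $\Lambda$.

\begin{lem}\label{lem:ample}
There are a smooth projective variety $W$, a surjective generically finite
morphism $f:W\to\Modbar$ and an ample class $\alpha\in H^2(W)$ such that
$(\alpha-f^*\psi)\cdot f^*\Lambda=0$.
\end{lem}
\begin{proof}
Let $W^\circ$ be a component of the moduli space of smooth
$(S\cup\{\bullet\})$-pointed curves of genus $h$ with a level $q\geq3$
structure. It is a smooth variety. We first show that $\psi$ is ample on
$W^\circ$ for a suitable $q$.

Suppose that $S$ is empty. Torsion points are Zariski dense in a Jacobian. So
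every smooth pointed curve $(\Sigma,o)$ has a torsion line bundle $L$ with
$H^0(\Sigma,L((h-1)o))=0$. The existence of such an $L$ of order dividing $q$
is an open condition on $\Mod_{h,1}$, and hence a single $q$ works for all
$(\Sigma,o)$. Let $\pi$ be the universal curve over $W^\circ$. Each
$q$-torsion bundle $L$, rigidified along $o$, gives a theta section of
$\det R\pi_*(L((h-1)o))^{-1}$, which vanishes exactly where $H^0$ is non-zero.
These sections have no common zero. By Grothendieck--Riemann--Roch all of
these line bundles have the class
$$\theta=\binom h2\psi-\lambda_1$$
in $\mathrm{Pic}(W^\circ)\otimes\Q$. Thus a multiple of $\theta$ is globally
generated. The class $\kappa_1$ is ample on $\Modbar_{h,1}$ \cite{Cor}, and
equals $12\lambda_1+\psi$ on $\Mod_{h,1}$. So
$\kappa_1+12\theta=\big(1+12\binom h2\big)\psi$ is ample on $W^\circ$.

In general, the map which forgets the points of $S$ is affine. It is a
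composition of families of smooth projective curves, each with at least one
section removed. The class $\psi$ is pulled back under this map, so it is
again ample.

The variety $W^\circ$ has a projective compactification $W_0$ which maps to
$\Modbar$, see \cite{Del} and \cite[2.24]{dJ}. Let $\alpha_0$ be an ample line
bundle on $W_0$. For large $m$ the bundle $m\psi-\alpha_0$ is globally
generated on $W^\circ$, and gives a morphism $W^\circ\to\PP^r$. The closure of
its graph in $W_0\times\PP^r$ has an ample class which restricts to $m\psi$ on
$W^\circ$. Let $W$ be a resolution of this closure by blow-ups with centres
outside $W^\circ$. Subtracting a small exceptional divisor and dividing by $m$
gives an ample class $\alpha$ on $W$ such that $\alpha-f^*\psi$ is a
combination of divisors in $W\setminus W^\circ$. These divisors map to the
boundary of $\Modbar$, since $W^\circ$ is finite over the interior. After a
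generically finite cover each of them lifts to the source of a gluing map, so
it is annihilated by $f^*\Lambda$.
\end{proof}

Let $h',S',\Modbar',\psi',\Lambda'$ be a second set of data of the same kind.

\begin{prop}\label{prop:lefschetz}
Let $\gamma\in H^k(\Modbar\times\Modbar')$ with $k<h+h'-2$. If
$(\psi+\psi')\Lambda\Lambda'\gamma=0$, then $\Lambda\Lambda'\gamma=0$.
\end{prop}
\begin{proof}
We pull everything back to the variety $W$ of Lemma~\ref{lem:ample}. Let
$\PP(\E)$ be the bundle of rank one quotients of $\E$, and consider
$$\rho:V=\PP(\E)\times_W\PP(\E)\longrightarrow W$$
with its hyperplane classes $\xi_1,\xi_2$. The bundle $\E$ and the classes
$\psi_i$ are nef \cite{Kol,Cor}. Hence
$$\mu=\xi_1^{2h-1}\xi_2^{2h-2}\prod_{i\in S}\psi_i$$
is a product of $\dim V-(h-1)$ nef classes. By Mumford's relation
$$\rho_*\big(\xi_1^a\xi_2^b\,\mu\big)=\lambda_{h+a}\lambda_{h-1+b}\prod_{i\in S}\psi_i.$$
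This is $\Lambda$ for $a=b=0$, and is zero otherwise because $\lambda_h^2=0$.
A class on $V$ is zero if and only if its products with all $\xi_1^a\xi_2^b$
push forward to zero. It follows that $\xi_1\mu=\xi_2\mu=0$, and that $\rho_*$
identifies $\mu\cdot H^*(V)$ with $\Lambda\cdot H^*(W)$. The ample class
$\alpha+\xi_1+\xi_2$ acts on this space as $\psi$. By
Theorem~\ref{thm:descent}, $\psi$ is the raising operator of an
$\mathfrak{sl}_2$-action on $\Lambda\cdot H^*(W)$ in which
$\Lambda\cdot H^j(W)$ has weight $j-(h-1)$.

The same holds for $\psi'$ on $W'$. In the tensor product of the two
representations the raising operator $\psi+\psi'$ is injective in negative
weights, and $\Lambda\Lambda'\gamma$ has weight $k-(h+h'-2)<0$. Since
pull-back to $W\times W'$ is injective, the proposition follows.
\end{proof}

\subsection{Hodge integrals as residues}
Let $w_1,w_2,w_3$ be the three roots of $x(w)=x$. In other words, we work in
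the ring
$$\mathcal{O}=\Q[\eps,w_1,w_2,w_3]\big/
\big(w_1+w_2+w_3,\ w_1w_2+w_1w_3+w_2w_3+3\eps^2\big).$$
For a polynomial form $\varphi$ define polynomials in $w$ by
$Y_0(\varphi)=\int_0^w\varphi$ and $Y_{k+1}(\varphi)=\int_0^wY_k(\varphi)\,dx$.
For $j=2,3$ set
$$I^{1j}_k(\varphi)=Y_k(\varphi)(w_1)-Y_k(\varphi)(w_j).$$
These elements are divisible by $w_1-w_j$ and satisfy
$DI^{1j}_{k+1}=I^{1j}_k$. Since $I_0^{1j}(dy)=(w_1-w_j)(1+O(p))$, the ratios
$$J^{1j}_k=\frac{I_k^{1j}(dy)}{I_0^{1j}(dy)}\quad(k\geq1),\qquad
J^{1j}_{i,k}=\frac{I_k^{1j}(\varphi_{a_i})}{I_0^{1j}(dy)}\quad(k\geq0)$$
belong to $\mathcal{O}[[p]]$. We give both of them the weight $k$.

\begin{defn}
For any integer $h$, a \emph{monomial of type $(h,S)$} is an expression
$$G=I_0(dy)^{1-2h}\,J_{k_1}\cdots J_{k_m}\prod_{i\in S}J_{i,l_i}.$$
Its \emph{weight} is $\sum k_j+\sum l_i$. We write $G^{12}$ and $G^{13}$ for
the results of inserting the corresponding superscripts.
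\end{defn}

Near the point $w_1=w_2=\eta$ we expand in the coordinate $s$ of
Section~\ref{sec:cubic}, with $w_1=w(s)$ and $w_2=w(-s)$. Let $\Res_\eta$
denote the residue at this point. For $\chi=\sum\chi_mz^m$ put
$$\widehat\chi=\sum_m\frac{\chi_mX^m}{(2m+1)!!},\qquad
\check\chi=\sum_m\frac{\chi_mX^m}{(2m-1)!!},\qquad X=2\eta s^2.$$
If $\chi=\Lap_\eta(\varphi)$, then $\check\chi$ is the even part of
$\varphi/ds$. By \eqref{eq:parts} we have
$\Lap_\eta(dY_k(\varphi))=z^k\chi$, so
\begin{equation}\label{eq:I-local}
I_k^{12}(\varphi)=2s\,\widehat{z^k\chi}.
\end{equation}
For a monomial $G$ as above this gives
\begin{equation}\label{eq:G-local}
G^{12}=(2s)^{1-2h}\;\widehat{T_\eta}^{\,1-2h-|S|}\,
\prod_{j=1}^m\frac{\widehat{z^{k_j}T_\eta}}{\widehat{T_\eta}}\,
\prod_{i\in S}\widehat{z^{l_i}C^\eta_{a_i}}.
\end{equation}
On $\Modbar$ we set
$$Z_\eta=\eta^{h-1}K_\eta\prod_{i\in S}C^\eta_{a_i}(\psi_i).$$

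\begin{lem}\label{lem:residue}
Let $G$ be a monomial of type $(h,S)$ and weight $k$, with $h\geq1$. There is
a class $\beta_G\in H^{2k}(\Modbar)$, independent of $\eta$ and of the $a_i$,
such that for every $\varphi\in\K[[s]]\,ds$
$$\int_{\Modbar}\Lambda\,\beta_G\;(\Lap_\eta\varphi)(\psi)\;Z_\eta
=\Res_\eta\,G^{12}\varphi.$$
\end{lem}
\begin{proof}
There is a constant $b_h\neq0$ such that for non-negative integers with
$k_0+\dots+k_m=h-1$
\begin{equation}\label{eq:faber}
\int_{\Modbar_{h,m+1}}\lambda_h\lambda_{h-1}\,\psi_0^{k_0}\prod_{j=1}^m\psi_j^{k_j+1}
=\frac{b_h\,(2h-2+m)!}{(2k_0-1)!!\prod_{j=1}^m(2k_j+1)!!}.
\end{equation}
For $k_0>0$ this is Faber's intersection number formula, proved in
\cite{GP,Giv} and \cite{LX1}. For $k_0=0$ and $h>1$ it follows by induction on
$m$ from the string equation, because $\sum_{j\geq1}(2k_j+1)=2h-2+m$. For
$h=1$ it follows from the dilaton equation.

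Let $\pi_m$ forget $m$ additional marked points. The formula for the
push-forwards of $\psi$ monomials \cite{AC} is equivalent to
$$\exp\big(-\{\log T\}\big)=\sum_{m\geq0}\frac1{m!}\,
\pi_{m*}\prod_{j=1}^m\psi_j\big(1-T(\psi_j)\big),$$
and remains true when both sides are multiplied by $\psi$ classes at the
remaining points. For series $T,\chi,\chi_i$ with indeterminate coefficients,
\eqref{eq:faber} and the binomial series then give
\begin{multline*}
\int_{\Modbar}\Lambda\,\chi(\psi)\prod_{i\in S}\chi_i(\psi_i)\,\exp\big(-\{\log T\}\big)\\
=b_h\,(2h-2+|S|)!\ [X^{h-1}]\ \check\chi\;\widehat T^{\,1-2h-|S|}\prod_{i\in S}\widehat{\chi_i}.
\end{multline*}
Substitute $\chi=\Lap_\eta\varphi$, $\chi_i=z^{l_i}C^\eta_{a_i}$ and
$T=T_\eta\cdot(1+\sum_{j\geq1}v_jz^j)$, and take the coefficient of
$v_{k_1}\cdots v_{k_m}$, where now $k_j$ and $l_i$ are the indices of $G$. On
the left this inserts a fixed polynomial of degree $k$ in the kappa classes
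and the $\psi_i$. The exponent $1-2h-|S|$ is negative, so by
\eqref{eq:G-local} we obtain on the right a non-zero rational multiple of
$$[X^{h-1}]\ \check\chi\cdot(2s)^{2h-1}G^{12}=2^h\eta^{1-h}\Res_\eta G^{12}\varphi.$$
Rescaling the inserted polynomial gives $\beta_G$.
\end{proof}

\section{The restriction of a syzygy to the boundary}\label{sec:boundary}
From now on we assume that $2d\leq g-1$ and $N=3d-g-1\geq0$, we fix a syzygy
$c$, and we put
$$e=g-2-d.$$
Since $e-N=2g-1-4d$, we have $e>N$.

Choose $h,h'\geq1$ with $h+h'=g$ and a decomposition
$S\sqcup S'=\{1,\dots,n\}$. Let $\iota:\Modbar\times\Modbar'\to\Modbar_{g,n}$
be the gluing map. The identity $A(t)B(-t)+A(-t)B(t)=2$ (see \cite{PPZ}) and
Lemma~\ref{lem:airy} show that for $\eta,\eta'\in\{\pm\eps\}$
$$E_{\eta\eta'}(z,z')=\frac{\eta+\eta'-C_0^\eta(z)C_1^{\eta'}(z')
-C_1^\eta(z)C_0^{\eta'}(z')}{z+z'}$$
is a power series. It is the edge term of Pixton's relations. Set
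$$\Theta=\sum_{\eta,\eta'}E_{\eta\eta'}(\psi,\psi')\,Z_\eta Z'_{\eta'}
\ \in H^*(\Modbar\times\Modbar')\otimes\K,$$
and let $\Theta^{d-1}$ be its component in $H^{2d-2}$.

\begin{lem}\label{lem:edge}
We have $\Lambda\Lambda'\,c[\Theta^{d-1}]=0$.
\end{lem}
\begin{proof}
For $b=0,1$ put $U_b=\sum_\eta C_b^\eta(\psi)Z_\eta$, and define $U'_b$ in the
same way. Since $\iota^*\kappa_j=\kappa_j+\kappa_j'$ for all $j\geq0$,
$$(\psi+\psi')\,\Theta=2\,\iota^*\Omega_g-U_0U_1'-U_1U_0'.$$
By \eqref{eq:regular} the classes $\Lambda U_b$ and $\Lambda'U_b'$ are
regular. As $c$ is a syzygy, we get
$(\psi+\psi')\Lambda\Lambda'\,c[\Theta^{d-1}]=0$.
Proposition~\ref{prop:lefschetz} applies because $2d-2<g-2$.
\end{proof}

We now compute intersection numbers of $\Theta$. The comparison of the edge
term with rational forms on the $w$-line is familiar from topological
recursion \cite{DOSS}. We give a direct argument for the case at hand.

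\begin{prop}\label{prop:three-roots}
Let $h,h'$ be any integers with $h+h'=g$, and let
$S\sqcup S'=\{1,\dots,n\}$. Let $G$ and $H$ be monomials of types $(h,S)$ and
$(h',S')$ whose weights add up to $e$. Then
$$c\Big[\sum_{\eta}\Res_\eta\,G^{12}H^{13}\,dx\Big]=0.$$
\end{prop}
\begin{proof}
The function $H^{13}$ has no pole at $w_1=w_2=\eta$. If $h\leq0$ the same is
true of $G^{12}$, and there is nothing to prove. Assume that $h\geq1$.

\smallskip
\emph{Step 1.} The form
$$\omega=(H^{12}+H^{13})\,dx$$
is symmetric in $w_2,w_3$, so it is a form in $w=w_1$. We have
$(w_1-w_2)(w_1-w_3)=3(w^2-\eps^2)$. Hence the coefficient of each $p^\sigma$
in $\omega/dw$ is an element of $\Q[\eps,w]$ divided by a fixed power of
$w^2-\eps^2$. Division with remainder gives $\omega=\omega^++\omega^-$, where
$\omega^+$ is polynomial in $w$ and regular, and $\omega^-/dw$ vanishes at
$w=\infty$.

By considering degrees in $w$, we may write $\omega^+$ as a combination with
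regular coefficients of the forms $\varphi_a$ and $x^kdx$. The latter are
annihilated by $\Lap_\eta$.

Since $H^{12}$ is odd in $s$, the polar part of $\omega^-$ at $\eta$ is a
combination of the forms $s^{-2j}ds$. In particular $\omega^-$ has no residues
at $\pm\eps$, and so it is holomorphic at infinity. For $j\geq1$ the forms
$d(D^jw)$ and $d(D^jw^2)$ are also holomorphic away from $\pm\eps$, with polar
parts of the same kind. Their poles have order $2j$, and up to non-zero
rational factors the leading coefficients are $\eta^{-j}$ and $\eta^{1-j}$. By
induction on the order of the poles, $\omega^-$ is a $\K$-linear combination
of these forms. By \eqref{eq:parts} their images under $\Lap_\eta$ are
$z^{-j}C_0^\eta$ and $2z^{-j}C_1^\eta$. We conclude that
\begin{equation}\label{eq:omega}
\Lap_\eta(\omega)=\sum_{b=0,1}\big(\alpha_b^+(z)+\alpha_b^-(z)\big)\,C_b^\eta(z),
\end{equation}
where $\alpha_b^+\in\K[[z]]$ is regular, $\alpha_b^-\in z^{-1}\K[z^{-1}]$, and
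neither depends on $\eta$.

\smallskip
\emph{Step 2.} Let $[\ \cdot\ ]_+$ and $[\ \cdot\ ]_-$ denote the parts of a
Laurent series in $z$ with non-negative and with negative exponents. If
$h'\geq1$ define the power series
$$\mathcal{E}_\eta(z)=\sum_{\eta'}\int_{\Modbar'}\Lambda'\,\beta_H\,\psi'\,
E_{\eta\eta'}(z,\psi')\,Z'_{\eta'},$$
and if $h'\leq0$ put $\mathcal{E}_\eta=0$. We claim that
\begin{equation}\label{eq:E}
\mathcal{E}_\eta=\big[\Lap_\eta(\omega)\big]_+-\sum_b\alpha_b^+\,C_b^\eta.
\end{equation}
If $h'\leq0$ then $\omega^-=0$, and this is \eqref{eq:omega}. If $h'\geq1$,
expanding $\psi'/(z+\psi')$ in powers of $\psi'$ gives
$$\mathcal{E}_\eta=-2\eta\sum_{j\geq1}(-z)^{-j}
\int_{\Modbar'}\Lambda'\beta_H\,(\psi')^jZ'_\eta\ -\ \sum_b\gamma_b\,C_b^\eta,$$
with $\gamma_b\in z^{-1}\K[z^{-1}]$ independent of $\eta$. By
Lemma~\ref{lem:residue}, applied to $\varphi=s^{2j}ds$, the $j$-th integral is
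$(2\eta)^j/(2j-1)!!$ times the coefficient of $s^{-2j-1}$ in $H^{12}$. As
$dx=2\eta s\,ds$, the first term is therefore
$-[\Lap_\eta(H^{12}dx)]_-=-[\Lap_\eta(\omega)]_-$. Using \eqref{eq:omega} we
find
$$\mathcal{E}_\eta=\big[\Lap_\eta(\omega)\big]_+-\sum_b\alpha_b^+C_b^\eta
-\sum_b(\alpha_b^-+\gamma_b)\,C_b^\eta.$$
The last sum is thus a power series for both values of $\eta$. The matrix
$(C_b^\eta)$ is invertible over $\K[[z]]$, since its determinant at $z=0$ is
$\pm2\eps$. Hence $\alpha_b^-+\gamma_b$ is a power series, and so it is zero.
This proves \eqref{eq:E}.

\smallskip
\emph{Step 3.} Let $(H^{12}dx)_{\geq0}$ be the holomorphic part of the
expansion of $H^{12}dx$ in $s$. Lemma~\ref{lem:residue} and \eqref{eq:E} give
\begin{equation}\label{eq:pairing}
\begin{split}
\sum_\eta\int_{\Modbar}\Lambda\beta_G\,\mathcal{E}_\eta(\psi)Z_\eta
={}&\sum_\eta\Res_\eta G^{12}H^{13}dx
+\sum_\eta\Res_\eta G^{12}(H^{12}dx)_{\geq0}\\
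&-\sum_b\int_{\Modbar}\Lambda\beta_G\,\alpha_b^+(\psi)\,U_b.
\end{split}
\end{equation}
The left-hand side is zero if $h'\leq0$. Otherwise it equals
$\int\Lambda\Lambda'\beta_G\beta_H\psi'\,\Theta^{d-1}$ for degree reasons, and
is annihilated by $c$ according to Lemma~\ref{lem:edge}. The last term is
regular by \eqref{eq:regular}, so it is annihilated by $c$ as well.

It remains to treat the middle term. Let $k$ and $k'$ be the weights of $G$
and $H$. By \eqref{eq:G-local}
$$G^{12}=(2s)^{1-2h}\,T_{\eta,0}^{\,1-2h-|S|}\sum_{j\geq0}\Phi_j\,X^{k+j},$$
where $\Phi_j$ is a polynomial of weight $j$ in the $T_{\eta,m}/T_{\eta,0}$
and the $C^\eta_{a_i,m}$, linear in the latter for each $i\in S$. There is a
similar expansion of $H^{12}$ with polynomials $\Phi'_{j'}$. Since
$k+k'=g-2-d$, the middle term equals
$$2^{1-g}\sum_\eta\eta^{g-1}\,T_{\eta,0}^{\,2-2g-n}
\sum_{\substack{j+j'=d\\ k'+j'\geq h'-1}}\Phi_j\Phi'_{j'},$$
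which is annihilated by $c$ by Lemma~\ref{lem:local}. The proposition now
follows from \eqref{eq:pairing}.
\end{proof}

\section{The independence of the relations}\label{sec:independence}
We keep the assumptions of Section~\ref{sec:boundary}. In the form
$G^{12}H^{13}dx$ of Proposition~\ref{prop:three-roots}, the coefficient of
$p^\sigma$ is even in $\eps$ and homogeneous in $(\eps,w_1,w_2,w_3)$ of degree
\begin{equation}\label{eq:degree}
(2-2g)+3e+3+|\sigma|+|\ba|=|\sigma|+|\ba|-N-2.
\end{equation}
We may therefore set $\eps=1$, extend the scalars to $\C$, and write
$$c[F]=\sum_{\sigma,\ba}c_{\sigma,\ba}\,[p^\sigma]F(\ba).$$
The triples $(w_1,w_2,w_3)$ now form an affine conic $\Gamma$.

\subsection{From residues to values}
Consider the function
$$\tau=\Big(\frac{I_0^{12}(dy)}{I_0^{13}(dy)}\Big)^2,\qquad\text{with}\qquad
\tau_0=\tau|_{p=0}=\Big(\frac{w_1-w_2}{w_1-w_3}\Big)^2.$$
The function $\tau_0$ has degree $4$ on the completion of $\Gamma$. Its zeros
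are the two points with $w_1=w_2$. At the two points at infinity it satisfies
$\tau_0^2+\tau_0+1=0$. It takes the value $1$ at the four distinct points
$$\pm(-2,1,1)\qquad\text{and}\qquad\pm P_0,\quad P_0=(0,\sqrt3,-\sqrt3),$$
so it is unramified there. By Hensel's lemma $P_0$ lifts to a unique
$\C[[p]]$-valued point $P$ of $\Gamma$ with $\tau(P)=1$. At this point
\begin{equation}\label{eq:midpoint}
I_0^{12}(dy)=-I_0^{13}(dy).
\end{equation}
The function $x$ is a local coordinate at $P_0$ and vanishes there.

By a \emph{test polynomial} we mean a polynomial of weight $e$ in the
$J_k^{1j}$ and $J_{i,k}^{1j}$, for $j=2,3$, which for each $i=1,\dots,n$ is
linear in the variables with first index $i$.

\begin{prop}\label{prop:value}
There is a unit $u\in\C[[p]]$ such that $c[u\,\Xi(P)]=0$ for every test
polynomial $\Xi$.
\end{prop}
\begin{proof}
Put $\varpi=I_0^{12}(dy)^{1-2g}\,I_0^{13}(dy)\,\Xi\,dx$. For every $m\in\Z$
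the form $\tau^m\varpi$ is a linear combination of the forms of
Proposition~\ref{prop:three-roots}, with $(h,h')=(g-m,m)$. Expanding a
rational function $R$ at the origin, we obtain
\begin{equation}\label{eq:R}
c\Big[\sum_{\tau_0=0}\Res\ R(\tau)\,\varpi\Big]=0.
\end{equation}
We may work modulo the monomials $p^\sigma$ with $|\sigma|>N$, so that
$$R(\tau)=\sum_{j=0}^N R^{(j)}(\tau_0)\,\frac{(\tau-\tau_0)^j}{j!}.$$
Take
$$R(t)=\frac{(t^2+t+1)^M}{t^{3M}(t-1)}.$$
The poles of $\varpi$ and $\tau$ lie at $\tau_0\in\{0,\infty\}$ and at the
points at infinity of $\Gamma$. For large $M$ the form $R(\tau)\varpi$
therefore has poles only where $\tau_0\in\{0,1\}$. By the residue theorem,
\eqref{eq:R} also holds for the sum over the four points with $\tau_0=1$.

At each of these points the residue is $3^M$ times the value of $\varpi/d\tau$
at the unique lift of the point on which $\tau=1$. At $\pm(-2,1,1)$ we have
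$w_2=w_3$, so $\tau=1$ for all $p$, and the lift is constant. As
$dx=(w_2^2-1)dw_2$ vanishes there, these two points contribute nothing.

The substitution $w_i\mapsto-w_i$, $p_j\mapsto(-1)^jp_j$ preserves $\tau$ and
exchanges the other two points. By \eqref{eq:degree} it multiplies $\varpi$ by
$(-1)^{|\ba|-N}$. Since $|\sigma|+|\ba|\equiv N$ modulo $2$ for admissible
pairs, the two points contribute equally after applying $c$. Thus
$c[(\varpi/d\tau)(P)]=0$, which is the claim for the unit
$$u=\Big(I_0^{12}(dy)^{1-2g}\,I_0^{13}(dy)\,\frac{dx}{d\tau}\Big)(P).\qedhere$$
\end{proof}

\subsection{A triangular system of test polynomials}
The construction of the test polynomials rests on the following estimate.

\begin{lem}\label{lem:multiplicity}
Let $Y\in\C[w]$ have degree not divisible by $3$. Suppose that $D^jY$ is a
polynomial for all $j\leq r$, and that $Y(w_1)-Y(w_2)$ and $Y(w_1)-Y(w_3)$
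vanish at $P_0$ to order at least $m$. Then $\deg Y>3(r+m)$.
\end{lem}
\begin{proof}
Write $Y=Q_0(x)+Q_1(x)w+Q_2(x)w^2$. Then
$$Y(w_1)-Y(w_j)=(w_1-w_j)\big(Q_1+Q_2\cdot(w_1+w_j)\big).$$
The three roots are distinct at $P_0$, so $x^m$ divides $Q_1$ and $Q_2$. Thus
$\widetilde Y=(Y-Q_0)/x^m$ is a polynomial of degree $\deg Y-3m$. The finite
poles of $D^r\widetilde Y$ can only lie at $w=\pm1$. By the Leibniz rule there
are none, since $x(\pm1)\neq0$. The operator $D$ lowers a degree which is not
divisible by $3$ by exactly $3$. Hence $D^r\widetilde Y$ is a non-zero
polynomial of degree $\deg Y-3m-3r$, and this number is not zero.
\end{proof}

Put $J=J_1^{12}$. Since $Y_1(dw)=w^4/4-w^2/2$, the value of $J(P)$ at $p=0$ is
$\sqrt3/4$, which is non-zero.

\begin{lem}\label{lem:generators}
Let $b\in\Lab$ and $r=\lfloor b/3\rfloor$.
\begin{enumerate}
\item For each $i$ there is a linear combination $\Xi_{i,b}$ of the products
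$J^{r-k}J^{1j}_{i,k}$, with $0\leq k\leq r$ and $j=2,3$, such that at $p=0$
the value $\Xi_{i,b}(P)$ is $0$ for $a_i<b$ and $1$ for $a_i=b$.
\item If $b>0$ there is a polynomial $\Xi_b$ of weight $r+1$ in the
$J_k^{1j}$ such that
$$\Xi_b(P)=p_b+(\text{a linear form in the }p_j\text{ with }j>b)+O(p^2).$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to show that the linear forms
$\varphi\mapsto I_k^{1j}(\varphi)(P_0)$, with $0\leq k\leq r$ and $j=2,3$,
have no common zero $\varphi\neq0$ in the span of the $\varphi_a$ with
$a\leq3r+1$. Let $\varphi_a$ be the last form which occurs in such a
$\varphi$. The polynomial $Y=Y_r(\varphi)$ has degree $a+1+3r$, and satisfies
the assumptions of Lemma~\ref{lem:multiplicity} with $m=r+1$. This is
impossible, because $a+1+3r\leq6r+2$.

(2) For $1\leq k\leq r+1$ and $j=2,3$, subtract from $J^{r+1-k}J_k^{1j}$ the
multiple of $J^{r+1}$ which makes its value at $P$ vanish for $p=0$. We show
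that the linear terms of these values, restricted to the variables $p_a$ with
$a\leq3r+1$, span all the linear forms in these variables. This implies the
claim.

Otherwise there is a non-zero tangent vector at $p=0$, corresponding to a
combination $\varphi$ of the $\varphi_a$ with $1\leq a\leq3r+1$, along which
all the ratios $(J_k^{1j}/J^k)(P)$ have zero derivative. Let $\delta$,
$\alpha$ and $\beta$ be the derivatives along this vector of $x(P)$,
$\log I_0^{1j}(dy)(P)$ and $\log J(P)$. By \eqref{eq:midpoint}, $\alpha$ does
not depend on $j$. At $P_0$ we then have
\begin{equation}\label{eq:variation}
I_k^{1j}(\varphi)+\delta\,DI_k^{1j}(dw)=(\alpha+k\beta)\,I_k^{1j}(dw),
\qquad0\leq k\leq r+1,\quad j=2,3.
\end{equation}
Consider the polynomial
$$Y=Y_{r+1}(\varphi)+(\delta+\beta x)\,Y_r(dw)-\big(\alpha+(r+1)\beta\big)\,Y_{r+1}(dw).$$
Equation \eqref{eq:variation} says that $D^{r+1-k}\big(Y(w_1)-Y(w_j)\big)$
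vanishes at $P_0$. So both differences vanish to order at least $r+2$.
Moreover $D^lY$ is a polynomial for $l\leq r$. If $\varphi_a$ is the last form
which occurs in $\varphi$, the first term of $Y$ has degree $a+3r+4$, and the
other two have degree at most $3r+4$. Thus $\deg Y=a+3r+4$ is not divisible by
$3$ and is at most $6r+5$. This contradicts Lemma~\ref{lem:multiplicity} with
$m=r+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
If $N<0$ there are no admissible pairs. Suppose that $N\geq0$ and that $c$ is
a non-zero syzygy. Among the pairs in the support of $c$, consider those in
which the partition has the largest number $\ell$ of parts. Among these choose
a pair $(\nu,\mathbf{b})$ with $|\nu|+|\mathbf{b}|$ maximal. The product
$\prod_{j=1}^\ell\Xi_{\nu_j}\prod_{i=1}^n\Xi_{i,b_i}$ has weight
$$k=\sum_{j=1}^\ell\Big(\Big\lfloor\frac{\nu_j}3\Big\rfloor+1\Big)
+\sum_{i=1}^n\Big\lfloor\frac{b_i}3\Big\rfloor\leq|\nu|+|\mathbf{b}|\leq N<e.$$
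Multiplying it by $J^{e-k}$ we obtain a test polynomial $\Xi$.

Let $(\sigma,\ba)$ belong to the support of $c$, and consider the coefficient
of $p^\sigma$ in $u\,\Xi(P)$, evaluated at $\ba$. Each $\Xi_{\nu_j}(P)$
vanishes at $p=0$, so this coefficient is zero if $\sigma$ has fewer than
$\ell$ parts. If $\sigma$ has $\ell$ parts, only the linear terms of the
$\Xi_{\nu_j}(P)$ and the constant terms of the other factors contribute. By
Lemma~\ref{lem:generators} the coefficient is then zero unless $a_i\geq b_i$
for all $i$ and, after reordering, $\sigma_j\geq\nu_j$ for all $j$. By
maximality this forces $(\sigma,\ba)=(\nu,\mathbf{b})$. Consequently
$$c[u\,\Xi(P)]=u(0)\,\big(\sqrt3/4\big)^{e-k}\,c_{\nu,\mathbf{b}}\neq0,$$
which contradicts Proposition~\ref{prop:value}.
\end{proof}

\subsection{The ideal of relations and the rank of the quotient}
Call an admissible relation \emph{reduced} if all the parts of $\sigma$ are
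congruent to $1$ modulo $3$ and all $a_i$ belong to $\{0,1\}$. The fact that
the reduced relations generate the ideal is known \cite{Pix1}. We recall the
argument, as it also compares the linear dependences.

\begin{proof}[Proof of Theorem~\ref{thm:main-3}]
Put $\Pi=1+\sum_{k\geq1}p_{3k}t^k$, and define new variables by
$$\sum_{k\geq1}\tilde p_{3k}t^k=-\log\Pi,\qquad
\sum_{k\geq0}\tilde p_{3k+1}t^k=\frac1\Pi\sum_{k\geq0}p_{3k+1}t^k.$$
This change of variables is invertible and preserves the grading in which
$p_j$ has degree $j$. The exponential in \eqref{eq:FZ} becomes
$$\exp\Big(\sum_{k\geq1}\tilde p_{3k}\kappa_k\Big)\,
\exp\Big(-\Big\{\log\Big(C_0+\sum_{k\geq0}\tilde p_{3k+1}C_{3k+1}\Big)\Big\}\Big).$$
We also have $C_{a+3}(\psi_i)=\psi_iC_a(\psi_i)$, and lowering $d$ by one
lowers $3d-g-1$ by three. It follows that the list of admissible relations of
degree $d$ is related by an invertible matrix to the list of all products of
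degree $d$ of a monomial of $\Sn$ with a reduced relation. So the admissible
relations span the ideal generated by the reduced ones. For $2d\leq g-1$ these
products are linearly independent by Theorem~\ref{thm:main-1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
The first coefficient in the formula is the rank of $\Sn$ in degree $d$. Since
$\sum_{a\in\Lab}q^a=(1+q)/(1-q^3)$, the second one is the number of admissible
pairs. For $n=0$ it is $\mathsf{a}(3d-g-1)$, the factor $1/(1-q^2)$ accounting
for the parts equal to $2$. The claim now follows from
Theorem~\ref{thm:main-1}.
\end{proof}

\begin{remark}
For $g=25$ Theorem~\ref{thm:main-2} gives the ranks
$\mathsf{p}(11)-\mathsf{a}(7)=43$ and $\mathsf{p}(12)-\mathsf{a}(10)=44$ in
the complementary degrees $11$ and $12$. These agree with the rank of the socle
pairing and the rank of $R^{12}(\Mod_{25})$ obtained by computer in
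\cite{Pix3}.
\end{remark}

\end{document}
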